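\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A short proof of the spectral extremal theorem\\ for edge blow-ups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}

\noindent
Write $\ex(n,F)$ for the largest number of edges, and $\spex(n,F)$ for the largest spectral radius, among $F$-free graphs on $n$ vertices. The edge blow-up $F^{p+1}$ arises from $F$ by enlarging every edge to a $K_{p+1}$ with its own new vertices. Fang and Lin bounded $\spex(n,F^{p+1})$ by the spectral radii of two constructions of Yuan, and showed that the spectral extremal graphs are edge-extremal whenever $\ex(n,F^{p+1})$ equals the size of the larger construction. We give a short proof of their theorem for every $p\geq\chi(F)+1$, without their further lower bound on $p$. Edge-extremal and spectral extremal graphs are treated together, as maximizers of one weighted edge count. As a result, the proof needs neither Yuan's theorem nor the structure theorems of Simonovits and Zhang.

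\section{Introduction}

\subsection{Prerequisite}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. Among the $F$-free graphs on $n$ vertices, let $\ex(n,F)$ be the largest number of edges, and let $\EX(n,F)$ be the set of graphs attaining it. The same notation applies to a family of forbidden graphs. If we maximize instead the spectral radius $\rho(G)$ of the adjacency matrix $A(G)$, we obtain $\spex(n,F)$ and $\SPEX(n,F)$. Let $T_p(n)$ be the Tur\'an graph, that is, the balanced complete $p$-partite graph on $n$ vertices. Wang, Kang and Xue \cite{WKX} proved a conjecture of Cioab\u{a}, Desai and Tait \cite{CDT}: if the graphs in $\EX(n,F)$ are Tur\'an graphs with $O(1)$ extra edges, then $\SPEX(n,F)\subseteq\EX(n,F)$ for large $n$.

Edge blow-ups provide examples in which the number of extra edges is linear. To form $F^{p+1}$, enlarge each edge of $F$ to a $K_{p+1}$ by adding $p-1$ new vertices, with different vertices for different edges. Yuan \cite{Yuan} studied $\ex(n,F^{p+1})$ for $p\geq\chi(F)+1$. The spectral problem was treated for stars in \cite{CFTZ,DKL} and for matchings in \cite{NWK}. Fang and Lin \cite{FL} then dealt with arbitrary $F$, under the additional assumption $p\geq4\mu-2$, where $\mu$ is a parameter of $F$ (for example, $\mu=t-1$ for $K_t$). Their main result is Theorem \ref{thm:main} below, in that range of $p$. It has the following consequence; the parameters are defined in Subsection \ref{sub:def}.

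\begin{thm}\label{thm:consistent}
Let $p\geq\chi(F)+1$, where $F$ is non-bipartite, or is bipartite with $q<q(F)$. Then $\SPEX(n,F^{p+1})\subseteq\EX(n,F^{p+1})$ for all large $n$.
\end{thm}

The proof in \cite{FL} follows several sets of exceptional vertices and embeds $F^{p+1}$ around them. This embedding is where $p\geq4\mu-2$ is needed. Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ} removed that assumption from Theorem \ref{thm:consistent}. They start from a structure theorem of Zhang \cite{Zhang}, which is a spectral analogue of a theorem of Simonovits \cite{Sim}. Both routes also rely on Yuan's description of the edge-extremal graphs, which rests in turn on progressive induction and on a lemma of Chen, Gould, Pfender and Wei \cite{CGPW}.

Our contribution is a short proof that assumes none of these results. We quote only the spectral stability theorem, Liu's description of the decomposition family, and the Chv\'atal--Hanson formula, all of which are also used in \cite{FL}. The starting point is that an extremal graph of either kind maximizes $\sum_{uv\in E}x_ux_v$, where $x$ is the all-ones vector or the Perron vector. A single maximal matching then captures all exceptional vertices, and a single comparison of weights determines how they attach to the rest. So one argument gives the structure of both kinds of extremal graph.

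Several ingredients come from earlier work. Lemma \ref{lem:rewire} is a form of Zykov's symmetrization \cite{Zykov}, used in a similar way in \cite{FL,Zhang}, and the count in Lemma \ref{lem:partite} is of K\H{o}v\'ari--S\'os--Tur\'an type \cite{KST}. The spectral case of Lemma \ref{lem:structure} is contained in Zhang's theorem. The embeddings in Lemma \ref{lem:embed} and Claim \ref{claim:local} follow Yuan \cite{Yuan}. The inequality derived from that claim is due to Chen et al.\ \cite{CGPW}, with the equality case recorded in \cite{Yuan}; we give a short proof of both. The final comparison, Lemma \ref{lem:compare}, follows the plan of \cite{FL}.

\subsection{Definitions and Notations}\label{sub:def}

We write $G+G'$ for the join and $G\cup G'$ for the disjoint union of two graphs. The graphs $E_t$, $S_t$ and $M_{2t}$ are the edgeless graph on $t$ vertices, the star on $t$ vertices and the matching with $t$ edges. As usual, $N(v)$, $d(v)$, $\Delta(G)$ and $\nu(G)$ denote neighborhood, degree, maximum degree and matching number.

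Throughout, $F$ is a fixed graph with at least one edge, and $p\geq\chi(F)+1$. Thus $p\geq3$ and $\chi(F^{p+1})=p+1$. Isolated vertices of $F$ play no role when $n$ is large, so we assume that there are none.

\begin{definition}[\cite{Sim}]\label{def:M}
The decomposition family $\cM$ of $F^{p+1}$ consists of the minimal graphs $M$ such that $F^{p+1}\subseteq(M\cup E_t)+T_{p-1}((p-1)t)$ for some $t$.
\end{definition}

To \emph{split} a vertex $v$ is to replace it by $d(v)$ vertices of degree one, one on each of its edges.

\begin{lem}[Liu \cite{Liu}]\label{lem:liu}
For $p\geq\chi(F)+1$, the members of $\cM$ are exactly the graphs obtained from $F$ by splitting a (possibly empty) set of vertices. In particular, $M_{2e(F)}\in\cM$, and $\cM$ is closed under splitting.
\end{lem}

A \emph{covering} of a graph is a vertex set that contains an end of every edge. For a bipartite graph $M$, let $q(M)$ be the least size of an independent covering. We need three parameters of $\cM$.
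\begin{itemize}
\item $q$ is the minimum of $q(M)$ over the bipartite $M\in\cM$.
\item $\lambda$ is the minimum of $d_M(a)$ over all $M\in\cM$, all independent coverings $L$ of $M$ with $|L|=q$, and all $a\in L$.
\item $\cB$ is the family of graphs $M[S]$, where $M\in\cM$ and $S$ is a covering of $M$ with $|S|<q$. If there is no such covering, then $\cB=\{K_q\}$.
\end{itemize}
Let $f(\nu,\Delta)$ be the largest size of a graph with matching number at most $\nu$ and maximum degree at most $\Delta$. In particular, $f(0,0)=0$.

\begin{thm}[Chv\'atal and Hanson \cite{CH}]\label{thm:CH}
For $\nu,\Delta\geq1$,
$$f(\nu,\Delta)=\nu\Delta+\Big\lfloor\frac{\Delta}{2}\Big\rfloor\Big\lfloor\frac{\nu}{\lceil\Delta/2\rceil}\Big\rfloor\leq\nu(\Delta+1).$$
\end{thm}

Finally, $\cH(n,p,q,k,\cB)$ is the family of graphs obtained from $Q+T_p(n-q+1)$, where $Q\in\EX(q-1,\cB)$, by placing a graph that attains $f(k,k)$ inside one part of $T_p(n-q+1)$. All its members have the same size. We write $H(n,p,q,k,\cB)$ for an arbitrary member.

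\subsection{Main result and its applications}

\begin{thm}\label{thm:main}
Let $p\geq\chi(F)+1$ and let $n$ be sufficiently large. For every $H(n,p,q,\lambda-1,\cB)$ in $\cH(n,p,q,\lambda-1,\cB)$, one of the following holds.

\noindent{\rm(i)} $\ex(n,F^{p+1})<e(H(n,p,q,\lambda-1,\cB))$, and
$$\rho(H(n,p,q,0,\cB))\leq\spex(n,F^{p+1})<\rho(H(n,p,q,\lambda-1,\cB)).$$
{\rm(ii)} $\ex(n,F^{p+1})=e(H(n,p,q,\lambda-1,\cB))$, and
$$\SPEX(n,F^{p+1})\subseteq\EX(n,F^{p+1})\subseteq\cH(n,p,q,\lambda-1,\cB).$$
\end{thm}

The applications in \cite{FL} therefore hold for all $p\geq\chi(F)+1$; see also \cite{FGKLZ}.

\medskip
{\bf Example 1.} Let $F$ be a matching, a star, a path or a cycle. For large $n$ it is known that $\ex(n,F^{p+1})=e(K_{q-1}+T_p(n-q+1))+f(\lambda-1,\lambda-1)$; see \cite[Section 3]{Yuan} for the original references. This rules out (i).

\begin{cor}
If $F$ is a matching, a star, a path or a cycle, and $p\geq\chi(F)+1$, then $\SPEX(n,F^{p+1})\subseteq\EX(n,F^{p+1})$ for all large $n$.
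\end{cor}

{\bf Example 2.} Let $F=K_t$ with $t\geq3$. Here $q=\binom{t-1}{2}+1$, $\lambda=1$ and $\EX(q-1,\cB)=\{E_{q-1}\}$; see \cite{Yuan}. Since $F$ is non-bipartite, the proof of Theorem \ref{thm:consistent} shows that (ii) holds.

\begin{cor}
If $p\geq t+1\geq4$ and $n$ is large, then $E_{\binom{t-1}{2}}+T_p\big(n-\binom{t-1}{2}\big)$ is the only graph in $\SPEX(n,K_t^{p+1})$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}

We use the spectral stability theorem in the following form.

\begin{lem}[Nikiforov \cite{Nik}; see \cite{DKL}]\label{lem:stab}
Let $\chi(H)=p+1\geq3$ and $\varepsilon>0$. There is $\delta>0$ such that, for large $n$, every $H$-free graph $G$ on $n$ vertices with $\rho(G)\geq(1-\frac1p-\delta)n$ differs from a copy of $T_p(n)$ in at most $\varepsilon n^2$ edges.
\end{lem}

Put $h=|V(F^{p+1})|$. We may take $t=h$ in Definition \ref{def:M}, and every $M\in\cM$ has at most $2e(F)\leq h$ vertices. The next lemma collects the properties of $F^{p+1}$ that we need.

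\begin{lem}\label{lem:embed}
Let $K$ be a complete $p$-partite graph whose parts $I_1,\dots,I_p$ have at least $2h$ vertices each.

\noindent{\rm(i)} $F^{p+1}\subseteq M_{2h}+T_{p-1}((p-1)h)$.

\noindent{\rm(ii)} For a graph $Q$ on $q-1$ vertices, $Q+K$ is $F^{p+1}$-free if and only if $Q$ is $\cB$-free. Moreover, $E_{q-1}+K$ is $F^{p+1}$-free.

\noindent{\rm(iii)} If a graph contains $E_{q-1}+K$ and a star $S_{\lambda+1}$ that avoids $E_{q-1}$ and is completely joined to $p-1$ parts of $K$, then it contains $F^{p+1}$.

\noindent{\rm(iv)} If $\lambda\geq2$, then $F$ has an independent covering of size $q$ containing a vertex of degree $\lambda$.
\end{lem}

\begin{proof}
(i) This holds because $M_{2e(F)}\in\cM$ and $M_{2e(F)}\cup E_h\subseteq M_{2h}$.

(ii) By Definition \ref{def:M}, $Q+K$ contains $F^{p+1}$ exactly when $Q+K[I_1]$ contains some $M\in\cM$, that is, when some $M\in\cM$ has a covering $S$ with $M[S]\subseteq Q$. As $Q$ has fewer than $q$ vertices, this says that $Q$ contains a member of $\cB$. For $Q=E_{q-1}$, such an $S$ would be an independent covering of size less than $q$, which is impossible.

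For the last two parts, choose $M$, $L$ and $a$ attaining the minimum in the definition of $\lambda$.

(iii) Splitting all vertices outside $L$ turns $M$ into a member of $\cM$ that consists of $q$ disjoint stars, one of them $S_{\lambda+1}$. Map this star to the given one, which we may assume is joined to $I_2,\dots,I_p$. Map the other centers to $E_{q-1}$ and their leaves into $I_1$. At least $h$ vertices of $I_1$ remain unused, so Definition \ref{def:M} applies.

(iv) All vertices of $L$ have degree at least $2$ in $M$, so none was created by splitting. Hence $L\subseteq V(F)$, every edge of $F$ has exactly one end in $L$, and $d_F(a)=\lambda$.
\end{proof}

From now on $n$ is large, and all asymptotic estimates are uniform once $F$ and $p$ are fixed. Put $\theta=\frac{p}{p-1}\leq\frac32$. Let $G$ be a graph with vertex set $V$, and $x=(x_v)_{v\in V}$ a vector, of one of two kinds:
\begin{itemize}
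\item[(E)] $G\in\EX(n,F^{p+1})$ and $x$ is the all-ones vector;
\item[(S)] $G\in\SPEX(n,F^{p+1})$ and $x$ is a Perron vector of $G$ with $\sum_vx_v^2=n$.
\end{itemize}
Every edge of $F^{p+1}$ lies in a triangle, so an edge added between two components creates no copy of it. Thus in case (S) the graph $G$ is connected, and in both cases $x$ is positive. Write $\rho=\rho(G)$, and for $S\subseteq V$ and a graph $G'$ on $V$ put
$$x(S)=\sum_{v\in S}x_v,\qquad w(G')=\sum_{uv\in E(G')}x_ux_v.$$
In both cases,
\begin{equation}\label{eq:max}
w(G')\leq w(G)\quad\text{for every $F^{p+1}$-free graph $G'$ on $V$.}
\end{equation}
This is clear in case (E). In case (S) we have $2w(G')\leq\rho(G')n\leq\rho n=2w(G)$.

Call a set $R\subseteq V$ \emph{rich} if every set of at most $h$ of its vertices has more than $h$ common neighbors in $G$.

\begin{lem}\label{lem:rewire}
If $R$ is rich, then $x(N(u))\geq x(R\setminus\{u\})$ for every $u\in V$.
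\end{lem}

\begin{proof}
Form $G'$ by changing the neighborhood of $u$ to $R\setminus\{u\}$. A copy of $F^{p+1}$ in $G'$ must use $u$. The neighbors of $u$ in the copy have a common neighbor in $G$ outside the copy, and replacing $u$ by it gives a copy in $G$. So $G'$ is $F^{p+1}$-free. Now apply \eqref{eq:max} and divide by $x_u$.
\end{proof}

Since $T_p(n)$ is $F^{p+1}$-free, in both cases $\rho\geq2e(T_p(n))/n=n/\theta-o(n)$. By Lemma \ref{lem:stab}, $G$ differs in $o(n^2)$ edges from a Tur\'an graph $T$ on $V$, with parts $P_1,\dots,P_p$. Write this bound as $\varepsilon^2n^2$ with $\varepsilon=o(1)$. Call a vertex \emph{typical} if it lies in at most $\varepsilon n$ edges of $E(G)\triangle E(T)$. All but at most $2\varepsilon n$ vertices are typical.

\begin{lem}\label{lem:weights}
For all $S\subseteq V$ and $u\in V$,
$$x(S)=|S|+o(n),\qquad d(u)\geq n/\theta-o(n),\qquad \tfrac12\leq x_u\leq2.$$
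In case {\rm(S)} we also have $\rho=n/\theta+o(n)$ and $x_u=\theta d(u)/n+o(1)$.
\end{lem}

\begin{proof}
In case (S), the matrix $A(G)-A(T)$ has Frobenius norm $o(n)$. Hence
$$\frac{n^2}{\theta}-o(n^2)\leq\rho n=x^{\mathrm T}A(G)x\leq x(V)^2-\sum_ix(P_i)^2+o(n^2)\leq\frac{x(V)^2}{\theta}+o(n^2).$$
As $x(V)\leq n$, we get $\rho=n/\theta+o(n)$ and $x(V)=n-o(n)$. Therefore $\sum_v(x_v-1)^2=2n-2x(V)=o(n)$, and the Cauchy--Schwarz inequality gives $x(S)=|S|+o(n)$. In case (E) this estimate is trivial.

The common neighborhood of $h+1$ typical vertices of $P_1$ is rich and has at least $n/\theta-o(n)$ vertices. So Lemma \ref{lem:rewire} gives $d(u)=x(N(u))+o(n)\geq n/\theta-o(n)$. Finally, in case (S) we have $x_u=x(N(u))/\rho=\theta d(u)/n+o(1)$, which lies between $1-o(1)$ and $\theta+o(1)$.
\end{proof}

We next show that $G$ becomes $p$-partite when a bounded number of vertices is removed.

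\begin{lem}\label{lem:partite}
There is a partition $V=X\cup U_1\cup\dots\cup U_p$ with $q\leq|X|=O(1)$ such that each $U_i$ is an independent set of size $n/p+o(n)$, and each vertex of $U_i$ has at most $4|X|$ non-neighbors in $U_{-i}:=\bigcup_{j\neq i}U_j$.
\end{lem}

\begin{proof}
Call an edge \emph{heavy} if its ends have at least $\frac{n}{3p}$ common neighbors in each of some $p-1$ of the parts $P_j$. Given a heavy edge, choose $h$ distinct typical common neighbors in each of these parts, one at a time, each adjacent to all vertices already chosen in other parts. Every step excludes only $o(n)$ candidates. With $r=(p-1)h$, we obtain at least $(\frac{n}{4p})^r$ sequences of $r$ vertices, each spanning a copy of $T_{p-1}(r)$ completely joined to the edge. There are at most $n^r$ sequences in all, and by Lemma \ref{lem:embed}(i) none arises from $h$ disjoint edges. So a matching of heavy edges has at most $h(4p)^r$ edges. Let $X$ consist of the vertices of a maximal such matching and $q$ further vertices. Then $X$ meets every heavy edge.

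Put each $u\notin X$ into $U_i$, where $P_i$ is a part containing the most non-neighbors of $u$. By Lemma \ref{lem:weights}, $u$ has at most $n/p+o(n)$ non-neighbors, and each $P_j$ with $j\neq i$ contains at most half of them. So $u$ has at least $\frac{n}{2p}-o(n)$ neighbors in each such $P_j$. Every edge from $u$ to a typical vertex of $P_i$ is therefore heavy, and its other end lies in $X$. Thus $u$ has only $o(n)$ neighbors in $P_i$, and consequently only $o(n)$ non-neighbors outside $P_i$. It follows that an edge inside $U_i$ would be heavy, so $U_i$ is independent. The typical vertices of $P_i\setminus X$ lie in $U_i$, so $|U_i\triangle P_i|=o(n)$.

Each vertex of $U_{-i}$ is now adjacent to all but $o(n)$ vertices of $U_i$, so $U_{-i}$ is rich. For $u\in U_i$ we have $N(u)\subseteq X\cup U_{-i}$, and Lemma \ref{lem:rewire} gives $x(U_{-i}\setminus N(u))\leq x(X)$. All entries of $x$ lie in $[\frac12,2]$, so $|U_{-i}\setminus N(u)|\leq4|X|$.
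\end{proof}

\begin{lem}\label{lem:structure}
There are a partition $V=W\cup V_1\cup\dots\cup V_p$ and sets $I_i\subseteq V_i$ such that $|W|=q-1$, $G[W]$ is $\cB$-free, and for every $i$,
$$|V_i|=n/p+o(n),\qquad|V_i\setminus I_i|=O(1),\qquad N(v)=V\setminus V_i\ \text{ for all }v\in I_i.$$
\end{lem}

\begin{proof}
Divide each $U_i$ into classes according to the \emph{trace} $N(u)\cap X$. Call a class \emph{large} if it has more than $h(4|X|+1)$ vertices. If a large class in $U_i$ has trace $Z$, then $Z\cup U_{-i}$ is rich by Lemma \ref{lem:partite}, so $x(N(u))\geq x(Z\cup U_{-i})$ for all $u\in U_i$. Taking $u$ first in the same class and then in another large class, we find:
\begin{itemize}
\item[(a)] every vertex of this class has neighborhood exactly $Z\cup U_{-i}$;
\item[(b)] $x(Z)$ has the same value for all large classes in $U_i$.
\end{itemize}
Let $U_i'$ be the union of the large classes in $U_i$, and let $Y=V\setminus\bigcup_iU_i'$. The number of classes is bounded, so $q\leq|Y|=O(1)$. Fix a large class $I_i\subseteq U_i$ for each $i$. By (a), a vertex $y\in Y$ is adjacent to all or none of $I_i$; let $t(y)$ count the sets $I_i$ to which it is joined. By (a), (b) and $x(U_i')=n/p+o(n)$,
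\begin{equation}\label{eq:weight}
w(G)=\sum_{i<j}x(U_i')x(U_j')+\frac np\sum_{y\in Y}t(y)x_y+o(n).
\end{equation}

Let $W=\{y\in Y:t(y)=p\}$. Then $|W|\leq q-1$, since a $q$-th vertex of $W$ and $\lambda$ vertices of $I_1$ would form a star as in Lemma \ref{lem:embed}(iii). Choose $W'$ with $W\subseteq W'\subseteq Y$ and $|W'|=q-1$. The complete multipartite graph $G'$ with parts
$$W',\quad U_1'\cup(Y\setminus W'),\quad U_2',\ \dots,\ U_p'$$
is $F^{p+1}$-free by Lemma \ref{lem:embed}(ii). Its weight is given by \eqref{eq:weight} with $t$ replaced by the function $t'$ that equals $p$ on $W'$ and $p-1$ elsewhere. Since $t'\geq t$ and $x_y\geq\frac12$, \eqref{eq:max} forces $t'=t$. Thus $|W|=q-1$, and every vertex of $Y\setminus W$ is joined to all but exactly one of the sets $I_i$.

Suppose that $U_i$ contains a large class $I\neq I_i$. The two traces are different but have equal weight by (b), so some $z\in X$ is joined to $I$ and not to $I_i$. Then $z\notin W$, and $z$ is joined to every $I_j$ with $j\neq i$. So is every vertex of $I$, by (a). Hence $z$ and $\lambda$ vertices of $I$ form a star as in Lemma \ref{lem:embed}(iii), a contradiction.

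Therefore $U_i'=I_i$. Let $V_i$ consist of $I_i$ and the vertices of $Y$ not joined to $I_i$. These sets have the stated properties, and $G[W]$ is $\cB$-free by Lemma \ref{lem:embed}(ii).
\end{proof}

We keep this partition for the last two lemmas.

\begin{lem}\label{lem:edges}
We have $e(G)\leq e(H(n,p,q,\lambda-1,\cB))$, with equality only if $G\in\cH(n,p,q,\lambda-1,\cB)$.
\end{lem}

\begin{proof}
Put $k=\lambda-1$, $G_i=G[V_i]$ and $\nu_i=\nu(G_i)$.

\begin{claim}\label{claim:local}
Every $v\in V_i$ satisfies $d_{G_i}(v)+\sum_{j\neq i}\nu(G[N(v)\cap V_j])\leq k$.
\end{claim}

\begin{proof}
If $\lambda=1$, then no $G_j$ has an edge, by Lemma \ref{lem:embed}(iii). Let $\lambda\geq2$ and suppose that the claim fails. Then there are $\lambda$ cliques that pairwise meet only in $v$, each an edge $vy$ with $y\in V_i$ or a triangle $vyz$ with $y,z$ in some $V_j$, $j\neq i$. Extend each to a $K_{p+1}$ by adding an unused vertex of $I_\ell$ for every $V_\ell$ that it misses. As $p\geq3$, each receives at least one vertex of $I=\bigcup_\ell I_\ell$.

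By Lemma \ref{lem:embed}(iv), $F$ has an independent covering $L$ of size $q$ with a vertex $a$ of degree $\lambda$. Map $a$ to $v$, and its $\lambda$ neighbors to added vertices, one in each clique. Map $L\setminus\{a\}$ onto $W$, and the rest of $F$ to unused vertices of $I$. Every edge of $F$ not at $a$ now joins $W$ to $I$, so it extends to a $K_{p+1}$ with unused vertices of $I$. This gives a copy of $F^{p+1}$, a contradiction.
\end{proof}

Number the parts so that $\nu_1$ is the smallest $\nu_i$. Let $D=G_2\cup\dots\cup G_p$ and $s=k-\nu(D)$. The claim gives $\Delta(D)\leq k$ and, applied to a vertex of $I_1$, also $s\geq0$. Adding $s$ disjoint stars with $k$ edges each to $D$ shows that
$$e(D)\leq f(k,k)-sk.$$
Let $m$ count the non-adjacent pairs whose ends lie in different sets $V_i$, and let $m(v)$ count those containing $v$. Deleting a vertex lowers a matching number by at most one, so the claim gives $d_{G_1}(v)\leq s+m(v)$ for $v\in V_1$. Sum this over the $2\nu_1$ vertices of a maximum matching of $G_1$. Every edge of $G_1$ is counted, and the matching edges are counted twice. Since $2\nu_1\leq\nu_2+\nu_3\leq k-s$, we obtain
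$$e(G_1)+\nu_1\leq2\nu_1s+m\leq(k-s)s+m.$$
Adding the two bounds gives $e(G_1)+e(D)-m\leq f(k,k)-s^2-\nu_1$. Hence
$$e(G)\leq\ex(q-1,\cB)+(q-1)(n-q+1)+\sum_{i<j}|V_i||V_j|+f(k,k)-s^2-\nu_1\leq e(H(n,p,q,k,\cB)).$$

Suppose that equality holds. Then $G[W]\in\EX(q-1,\cB)$, the set $W$ is completely joined to $V\setminus W$, the sets $V_i$ are balanced, and $s=\nu_1=0$. Also $e(D)-m=f(k,k)$, so $m=0$ and $D$ attains $f(k,k)$. If two of the graphs $G_i$ had edges, then $k\geq2$, and the claim would give $\Delta(D)\leq k-1$ because $m=0$. Theorem \ref{thm:CH} would then yield $e(D)\leq f(k,k-1)\leq k^2<f(k,k)$. So the edges of $D$ lie in one part, and $G\in\cH(n,p,q,k,\cB)$.
\end{proof}

\begin{lem}\label{lem:compare}
In case {\rm(S)}, if $G^*\in\cH(n,p,q,\lambda-1,\cB)$ and $e(G)<e(G^*)$, then $\rho(G)<\rho(G^*)$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:weights} and \ref{lem:structure}, $x_v=\theta+o(1)$ for $v\in W$ and $x_v=1+o(1)$ for $v\notin W$.

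We first show that the sets $V_i$ are balanced. Let $n_i=|V_i|$, and let $a_i$ be the common value of $x$ on $I_i$. Then $\rho a_i=x(V\setminus V_i)$ and $x(V_i)=n_ia_i+o(1)$, so $(\rho+n_i)a_i=x(V)+o(1)$. For $j\neq i$ the set $V\setminus V_j$ is rich, and Lemma \ref{lem:rewire} with $u\in I_i$ gives $\rho a_i\geq\rho a_j-a_i$. Hence
$$(n_i-n_j)a_i=(\rho+n_j)(a_j-a_i)+o(1)\leq\frac{\rho+n_j}{\rho}\,a_i+o(1)=(\theta+o(1))a_i.$$
Since $\theta<2$, we have $n_i-n_j\leq1$.

We may therefore place $G^*$ on $V$, with $Q$ on $W$ and with parts $V_1,\dots,V_p$. Then $G$ and $G^*$ differ in $O(1)$ edges. For $\ell=0,1,2$, let $b_\ell$ be the number of edges of $G^*$ with exactly $\ell$ ends in $W$, minus the corresponding number for $G$. We have $b_1\geq0$ because $G^*$ contains all edges from $W$ to $V\setminus W$, and $b_2\geq0$ because $G[W]$ is $\cB$-free. Thus
$$w(G^*)-w(G)=b_0+\theta b_1+\theta^2b_2+o(1)\geq e(G^*)-e(G)+o(1)>0,$$
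and $\rho(G^*)n\geq2w(G^*)>2w(G)=\rho(G)n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G^*=H(n,p,q,\lambda-1,\cB)$. Lemma \ref{lem:edges} in case (E) shows that $\ex(n,F^{p+1})\leq e(G^*)$. Let $G\in\SPEX(n,F^{p+1})$.

If $\ex(n,F^{p+1})<e(G^*)$, then $e(G)<e(G^*)$, and Lemma \ref{lem:compare} gives the upper bound in (i). The lower bound holds because $H(n,p,q,0,\cB)$ is $F^{p+1}$-free by Lemma \ref{lem:embed}(ii).

If $\ex(n,F^{p+1})=e(G^*)$, then $\EX(n,F^{p+1})\subseteq\cH(n,p,q,\lambda-1,\cB)$ by Lemma \ref{lem:edges} in case (E). Take $G'\in\EX(n,F^{p+1})$. Since $\rho(G')\leq\rho(G)$, Lemma \ref{lem:compare} gives $e(G)\geq e(G')$. Hence $G\in\EX(n,F^{p+1})$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistent}]
By assumption $F$ has no independent covering of size $q$, so $\lambda=1$ by Lemma \ref{lem:embed}(iv). As $H(n,p,q,0,\cB)$ is $F^{p+1}$-free, alternative (ii) of Theorem \ref{thm:main} holds.
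\end{proof}

\begin{remark}
The last proof also recovers Yuan's theorem that $\EX(n,F^{p+1})=\cH(n,p,q,0,\cB)$ for the graphs $F$ of Theorem \ref{thm:consistent}. Fang and Lin asked whether $\SPEX(n,F^{p+1})\subseteq\EX(n,F^{p+1})$ also holds for bipartite $F$ with $q=q(F)$. We do not settle this when alternative {\rm(i)} of Theorem \ref{thm:main} occurs. Edges inside $W$ have weight close to $\theta^2>1$, so it is conceivable that a spectral extremal graph keeps some of them at the cost of more edges elsewhere.
\end{remark}

\end{document}
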